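\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Yes}{\mathcal{Y}}
\newcommand{\No}{\mathcal{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[claim]{Definition}
\newtheorem{algo}{Algorithm}

\title{Testing Triangle Freeness with Optimal Dependence on\\ the Arboricity and the Proximity Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider testing triangle freeness in the general graph model, for graphs with $n$ vertices, $m$ edges, average degree $\bar d$ and arboricity at most $\Gamma$. Levi (ICALP 2021) gave a tester that is not told $\Gamma$ and makes $\tilde O(\Gamma/\bar d+\Gamma)\cdot\poly(1/\eps)$ queries. In the same setting we obtain expected query complexity
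\[
O\left(\frac{\min\{\Gamma/\eps,\sqrt{\eps m}\}}{\eps\bar d}+\frac{\min\{\Gamma,\sqrt{\eps m}\}}{\eps}\right).
\]
If $\Gamma$ is given, then $\Gamma/\eps$ improves to $\Gamma$ in the first numerator.

We prove that the first term is optimal up to a constant factor in both settings, so not knowing the arboricity costs a factor of up to $1/\eps$. For $\Gamma\le\sqrt n$, the second term is optimal up to a logarithmic factor if $\Gamma\le m^{1/3}$ or $\eps\le m^{-1/3}$. Among testers that, like Levi's and ours, use only degree and neighbor queries, it is optimal up to a factor $m^{o(1)}$ for all $\Gamma$ and $\eps$ and for $m$ up to $n^{2-o(1)}$. This does not extend to pair queries: with them, the second term can be replaced by $m^{4/9}\poly(\log m,1/\eps)$.
\end{abstract}

\section{Introduction}

A tester for triangle freeness must tell a graph with no triangles from a graph in which more than an $\eps$ fraction of the edges have to be deleted to destroy them all. In the dense model~\cite{AFKS} and in graphs of constant degree~\cite{GR}, the number of queries needed depends only on $\eps$. In the general model it can be polynomial in the number of vertices, as Alon, Kaufman, Krivelevich and Ron~\cite{AKKR} showed.

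Levi~\cite{Levi} related this cost to the arboricity $\Gamma$. The tester of~\cite{Levi} receives $n$, $m$ and $\eps$, but not $\Gamma$, and makes $\tilde O(\Gamma/\bar d+\Gamma)\cdot\poly(1/\eps)$ queries in expectation. For constant $\eps$, this is matched there up to a $\log\log n$ factor when $m\le n$ or $\Gamma\le m^{1/3}$.

We address three questions that this theorem leaves. What is the right dependence on $\eps$? Does it cost anything that $\Gamma$ is unknown? Is the linear dependence on $\Gamma$ necessary throughout?

\subsection{Results}

Throughout, $1/m\le\eps\le1$, the input has arboricity at most $\Gamma$, and
\[
\Lambda=\min\{\Gamma,\sqrt{\eps m}\},\qquad \Lambda^+=\min\{\Gamma/\eps,\sqrt{\eps m}\}.
\]

\begin{theorem}\label{thm:upper}
There is a one-sided error tester for triangle freeness that receives $n$, $m$ and $\eps$, uses only degree and neighbor queries, and has expected query complexity
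\[
O\left(\frac{\Lambda^+}{\eps\bar d}+\frac{\Lambda}{\eps}\right).
\]
If the tester also receives $\Gamma$, then $\Lambda^+$ can be replaced by $\Lambda$.
\end{theorem}

Every graph satisfies $m\le n\Gamma$. Our lower bounds need a constant amount of slack in the parameters. Fix a sufficiently small absolute constant $c>0$, and call the parameters \emph{admissible} if
\[
1/c\le\Gamma\le n,\qquad m\le cn\Gamma,\qquad 1/m\le\eps\le c .
\]
A \emph{promise tester} has to be correct only on graphs with $n$ vertices, $m$ edges and arboricity at most $\Gamma$. An \emph{oblivious tester} has to be correct on all graphs with $n$ vertices and $m$ edges, so it is also a promise tester. We say that a tester \emph{needs} $Q$ queries if it makes at least $Q$ queries in expectation on some triangle-free graph with $n$ vertices, $m$ edges and arboricity at most $\Gamma$.

\begin{theorem}\label{thm:lower}
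The following hold for all admissible parameters, even with two-sided error. Pair queries are allowed in Items~1--3.
\begin{enumerate}
\item Every promise tester needs $\Omega(\Lambda/(\eps\bar d))$ queries.
\item Every oblivious tester needs $\Omega(\Lambda^+/(\eps\bar d))$ queries.
\item If $m\le cn^{3/2}$, every promise tester needs $\Omega\big(\min\{\Lambda,m^{1/3}\}/(\eps\log\Gamma)\big)$ queries. The factor $\log\Gamma$ can be omitted if $\Gamma\le(\eps m)^{0.49}$.
\item If $m\le n^2e^{-C\sqrt{\log n}}$ for a suitable absolute constant $C$, every promise tester without pair queries needs $(\Lambda/\eps)\cdot e^{-O(\sqrt{\log m})}$ queries.
\end{enumerate}
\end{theorem}

Thus, for admissible parameters, both bounds of Theorem~\ref{thm:upper} are optimal
\begin{itemize}
\item up to a constant factor, if $m\le n$ or $\Gamma\le\min\{m^{1/3},(\eps m)^{0.49}\}$;
\item up to a factor $O(\log\Gamma)$, if $\Gamma\le m^{1/3}$, or if $\Gamma\le\sqrt n$ and $\eps\le m^{-1/3}$;
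\item up to a factor $m^{o(1)}$ among testers without pair queries, in the whole range of Item~4.
\end{itemize}
For example, let $\Gamma$ be a large constant, $m=n$ and $\eps\ge n^{-1/3}$. The query complexity is $\Theta(1/\eps)$ if $\Gamma$ is known and $\Theta(1/\eps^2)$ if it is not.

One might hope that Theorem~\ref{thm:upper} is optimal for every $\Gamma\le\sqrt n$ even when pair queries are allowed. This is false.

\begin{theorem}\label{thm:pair}
If pair queries are allowed, the term $\Lambda/\eps$ in both bounds of Theorem~\ref{thm:upper} can be replaced by $\eps^{-3}m^{4/9}\log^2(2m)$.
\end{theorem}

For constant $\eps$, $\Gamma=\sqrt n$ and $m=n^{1.05}$, this gives $O(n^{0.47})$ queries, while $n^{1/2-o(1)}$ are needed without pair queries. By Items~1 and~2, Theorem~\ref{thm:pair} is optimal whenever its first term dominates. Outside the cases listed above, we do not determine the complexity with pair queries.

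\subsection{Related Work}

\subsubsection{Testing triangle freeness}
For $\bar d\ge1$, Alon et al.~\cite{AKKR} proved the upper bound $\tilde O(\min\{\sqrt m/\eps^{3/2},\ n^{4/3}/(\bar d^{2/3}\eps^2)\})$. They also proved several lower bounds for constant $\eps$, among them $\Omega(\sqrt{n/\bar d})$ and $\Omega(\min\{\bar d,n/\bar d\})$. For constant $\eps$, Rast~\cite{Rast} gave the upper bound $O(m^{4/9}+n/m^{1/3})$, and Gugelmann~\cite{Gug} gave the lower bound $\Omega(\min\{m^{1/3},n/\bar d\})$. Levi and Meiri~\cite{LM} extended the approach of~\cite{Levi} to tolerant testing.

\subsubsection{Sublinear algorithms with known or unknown arboricity}
A known bound on the arboricity speeds up estimating the average degree~\cite{ERS19,ES}, sampling edges~\cite{ERR} and counting cliques~\cite{ERS20}. When $\Gamma$ is known and pair queries are allowed, the sampler of~\cite{ERR} and the inequality of Chiba and Nishizeki~\cite{CN} already yield a tester with $\Gamma/(\eps\bar d)+\Gamma/\eps$ queries, up to polylogarithmic factors.

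Eden, Rubinfeld and Vasilyan~\cite{ERV} showed that not knowing the arboricity makes \emph{counting} triangles more expensive, in a model with random edge samples. Lower bounds for counting are stated in terms of the number of triangles rather than the number of edge-disjoint ones, so they do not imply Theorem~\ref{thm:lower}.

\subsection{Comparison with earlier upper bounds}
Tracing $\eps$ through the analysis in~\cite{Levi} gives $O(\eps^{-3}(\Gamma/\bar d)\log\log n+\eps^{-2}\Gamma)$. Theorem~\ref{thm:upper} saves a factor of at least $1/\eps$ in each term and removes the $\log\log n$. For $\bar d\ge1$ and arbitrary arboricity it gives $O(\sqrt{m/\eps})$, which improves the first bound of~\cite{AKKR} by a factor $1/\eps$. For constant $\eps$, Theorem~\ref{thm:pair} replaces the term $n/m^{1/3}$ of~\cite{Rast} by $\Lambda/\bar d\le n/\sqrt m$, at the price of a polylogarithmic factor in the other term.

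\subsection{Overview of the Algorithm}
Order the vertices by degree. We attack a triangle from its \emph{middle} vertex: we read the list of that vertex and the lists of a few of its lower neighbors. Started from a random edge, this costs $O(\Gamma)$ queries on average and succeeds with probability $\Omega(\eps)$. We avoid sampling edges uniformly. Instead we sample vertices and keep each incident edge with probability $1/t$, which is enough to hit every large set of edges if $t$ is large enough.

Following~\cite{Levi}, we find $t$ by doubling, comparing an estimated number of low-degree edges with $m$. The estimator is a variant of the degree-ordered estimator of~\cite{ERS19}. The new feature is that an edge is discounted in proportion to its contribution to the variance. The error probabilities of the rounds then form a telescoping sum, and no round needs amplification.

For Theorem~\ref{thm:pair} we query all pairs in a vertex sample, as in~\cite{AKKR}; the exponent $4/9$ is the one found by Rast~\cite{Rast}. We draw the whole sample by short random walks from one edge. Their analysis uses a standard entropy estimate (see, e.g.,~\cite{BDKY}).

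\subsection{Overview of the Lower Bounds}
Item~1 is a hitting argument, as in~\cite{Levi}. For Item~2 we hide a small dense subgraph, as in~\cite{ERS19,ERV}, and show that knowing $m$ does not expose it cheaply.

For Items~3 and~4 we use random double covers, in which a triangle of the base graph lifts either to a hexagon or to two triangles. This device appears in Fei~\cite{Fei}, who traces it to~\cite{AKKR}. It reduces the problem to bounding how many base triangles an algorithm can find. We prove such bounds for random regular graphs, using the switching method~\cite{McKay}, and for the graphs of Ruzsa and Szemer\'edi~\cite{RS}.

\section{Preliminaries}

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m\ge1$ edges. Put $\bar d=2m/n$ and
\[
T=\eps m\ge1,\qquad\text{so that}\qquad 1/(\eps\bar d)=n/(2T).
\]
A \emph{degree query} returns the degree $d(v)$. A \emph{neighbor query} returns the $i$-th entry in the list $N(v)$ of neighbors of $v$. A \emph{pair query} tells whether two vertices are adjacent.

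The graph is \emph{$\eps$-far} if more than $T$ edges must be deleted to make it triangle-free. A tester accepts triangle-free graphs and rejects $\eps$-far graphs, each with probability at least $2/3$. Our testers reject only after seeing a triangle, so their error is one-sided. A graph with more than $T$ edge-disjoint triangles is $\eps$-far. Conversely, an $\eps$-far graph has more than $T/3$ edge-disjoint triangles, since deleting the edges of a maximal such family leaves no triangle.

The arboricity is the least number of forests that cover $E$. It is at most the maximum degree. For $Z\subseteq V$, let $e(Z)$ be the number of edges inside $Z$. Write $u\prec v$ if $d(u)<d(v)$, breaking ties by name. Let $d^+(v)$ be the number of neighbors $u\succ v$. For an edge $e$, let $d(e)$ be the degree of its lower endpoint.

\begin{claim}[\cite{CN}]\label{clm:cn}
$\sum_{e\in E}d(e)\le2m\Gamma$.
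\end{claim}
\begin{proof}
Root the trees of the $\Gamma$ forests and charge each edge to its child endpoint. A vertex $v$ is charged for at most $\Gamma$ edges, each with $d(e)\le d(v)$.
\end{proof}

We often use $1-e^{-z}\ge\frac12\min\{1,z\}$ for $z\ge0$.

\section{The Algorithm}

\subsection{First Step: choosing the sampling rate}

\begin{definition}
A real number $t\ge\max\{1,T/n\}$ is \emph{safe} if $e(Z)\le t|Z|+T/64$ for every $Z\subseteq V$ with $|Z|\le T/t$.
\end{definition}

Define
\[
\Phi(t)=\sum_{e\in E}\min\{1,d(e)/t\},\qquad \Psi(t)=\sum_{e:\,d(e)\le t}d(e)/t .
\]
The function $\Phi$ is non-increasing. The definitions and Claim~\ref{clm:cn} give
\begin{equation}\label{eq:phi}
\Psi(t)\le\Phi(t)\le2m\Gamma/t,\qquad \Phi(2t)\ge\Phi(t)/2,\qquad \Phi(t)-\Phi(2t)\ge\Psi(t)/2 .
\end{equation}

\begin{claim}\label{clm:safe}
The numbers $\Gamma$ and $\sqrt T$ are safe. So is every $t\ge\max\{1,T/n\}$ with $\Phi(t)\le T/64$.
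\end{claim}
\begin{proof}
Both $\Gamma$ and $\sqrt T$ are at least $\max\{1,T/n\}$, because $T\le m\le\min\{n\Gamma,n^2\}$. We always have $e(Z)\le\Gamma|Z|$. If $|Z|\le\sqrt T$, then $e(Z)\le\sqrt T|Z|$. Finally, at most $t|Z|$ edges inside $Z$ have $d(e)\le t$, and at most $\Phi(t)$ edges have $d(e)>t$.
\end{proof}

\begin{algo}[Find a safe value]\label{alg:rate}
Let $t_i=2^i\max\{1,T/n\}$. For $t=t_0,t_1,\dots$, as long as $t<\sqrt T$:
\begin{enumerate}
\item Take $\lceil2^{14}nt/T\rceil$ independent samples of the following variable $X$. Choose a uniform vertex $v$. If $1\le d(v)\le t$, choose a uniform neighbor $u$, and if $v\prec u$ set $X=n\,d(v)(1-d(v)/t)$. In all other cases set $X=0$.
\item If the average $\bar X$ is at least $m-T/128$, return $t$.
\end{enumerate}
If no value was returned, return $\sqrt T$.
\end{algo}

\begin{claim}\label{clm:rate}
The output $t^*$ of Algorithm~\ref{alg:rate} is safe with probability at least $15/16$, and $\E[t^*]=O(\Lambda^+)$. The algorithm makes $O(nt^*/T)$ queries.
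\end{claim}
\begin{proof}
An edge $e$ with $d(e)\le t$ is drawn from its lower endpoint with probability $1/(n\,d(e))$. Hence $\E[X]=m-\Phi(t)$ and $\E[X^2]\le nt\Psi(t)$, so $\mathrm{Var}[\bar X]\le2^{-14}T\Psi(t)$.

Suppose that $\Phi(t)>T/64$. Returning $t$ requires $\bar X-\E[\bar X]\ge\Phi(t)/2$. By Chebyshev's inequality and~\eqref{eq:phi}, this has probability at most
\[
2^{-12}\,\frac{T\Psi(t)}{\Phi(t)^2}\le2^{-11}T\,\frac{\Phi(t)-\Phi(2t)}{\Phi(t)^2}\le2^{-11}T\left(\frac1{\Phi(2t)}-\frac1{\Phi(t)}\right).
\]
The values $t_i$ with $\Phi(t_i)>T/64$ form an initial segment, and the last of them has $\Phi(2t_i)>T/128$. The sum of the bounds therefore telescopes to at most $2^{-11}\cdot128=1/16$. Every other possible output is safe by Claim~\ref{clm:safe}.

Now suppose that $t\ge512\Gamma/\eps$. Then $\Psi(t)\le\Phi(t)\le T/256$, so the round fails to return with probability at most $2^{-14}T\Psi(t)/(T/256)^2\le1/64$. Let $t_j$ be the first such value. As $t_0\le\Gamma$, we have $t_j\le1024\Gamma/\eps$. Also $\Pr[t^*>t_{j+i}]\le64^{-i-1}$ for $i\ge0$. Thus $\E[t^*]=O(\Gamma/\eps)$, and always $t^*\le\sqrt T$. The query bound follows by summing a geometric series.
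\end{proof}

\subsection{Second Step: searching for a triangle from one edge}

\begin{definition}
An \emph{edge procedure} is a randomized algorithm that receives an edge $e$ and searches for a triangle. Let $y(e)$ be its success probability and $q(e)\ge1$ its expected number of queries. The procedure is \emph{effective} if $\sum_{e}y(e)\ge T/32$ in every $\eps$-far graph.
\end{definition}

\begin{algo}[Search from the middle vertex]\label{alg:middle}
Let $v$ be the lower endpoint of the given edge.
\begin{enumerate}
\item Read $N(v)$ and the degrees of its members, and compute $d^+(v)\ge1$.
\item Select each neighbor $u\prec v$ independently with probability $1/d^+(v)$.
\item For each selected $u$, read $N(u)$ and report a triangle if it meets $N(v)$.
\end{enumerate}
\end{algo}

\begin{claim}\label{clm:middle}
Algorithm~\ref{alg:middle} is effective, and $\sum_e q(e)=O(m\Gamma)$.
\end{claim}
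\begin{proof}
A vertex $v$ is the lower endpoint of exactly $d^+(v)$ edges. So $\sum_eq(e)$ is at most a constant times
\[
\sum_v\Big(d^+(v)d(v)+\sum_{u\in N(v),\,u\prec v}d(u)\Big)=2\sum_ed(e)\le4m\Gamma .
\]
In an $\eps$-far graph, fix more than $T/3$ edge-disjoint triangles. Let $\tau(v)$ count those whose middle vertex under $\prec$ is $v$. These have distinct highest vertices, so $\tau(v)\le d^+(v)$. They also have distinct lowest vertices, and selecting any of them yields a triangle. Hence $y(e)\ge\tau(v)/(2d^+(v))$ if $v$ is the lower endpoint of $e$. Summing gives $\sum_ey(e)\ge\sum_v\tau(v)/2\ge T/6$.
\end{proof}

\subsection{Third Step: reaching a useful edge}

\begin{algo}[Run an edge procedure at rate $1/t$]\label{alg:sweep}
Given $t\ge\max\{1,T/n\}$, repeat $\lceil400nt/T\rceil$ times:
\begin{enumerate}
\item Choose a uniform vertex $x$ and query its degree.
\item Select each position of its list independently with probability $1/t$.
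\item Query each selected position and run the edge procedure on that edge, with fresh randomness.
\end{enumerate}
\end{algo}

\begin{claim}\label{clm:sweep}
Algorithm~\ref{alg:sweep} makes $O\big((nt+\sum_eq(e))/T\big)$ queries in expectation. If $G$ is $\eps$-far, $t$ is safe and the procedure is effective, it finds a triangle with probability at least $15/16$.
\end{claim}
\begin{proof}
A repetition selects any given edge with probability $2/(nt)$. Since $nt\ge T$, the query bound follows.

Let $Y(x)=\sum_{e\ni x}y(e)$. Given $x$, a repetition succeeds with probability at least $1-e^{-Y(x)/t}\ge\min\{t,Y(x)\}/(2t)$. Let $Z=\{x:Y(x)>t\}$ and $S=\sum_x\min\{t,Y(x)\}$. If $|Z|>T/t$, then $S\ge T$. Otherwise, since $y(e)\le1$ and $t$ is safe,
\[
S=t|Z|+\sum_{x\notin Z}Y(x)\ge t|Z|+\sum_ey(e)-e(Z)\ge T/64 .
\]
So a repetition succeeds with probability at least $T/(128nt)$. All of them fail with probability at most $e^{-400/128}<1/16$.
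\end{proof}

\subsection{Assembling the tester}

When $\Gamma>\sqrt T$ we fall back on a birthday argument.

\begin{claim}\label{clm:birthday}
In an $\eps$-far graph, a triangle can be found with probability at least $15/16$ by an algorithm that makes $O((n+m)/\sqrt T)$ degree and neighbor queries in expectation on every graph.
\end{claim}
\begin{proof}
Let $k=\lceil T/3\rceil$ and $p=\min\{1,400/\sqrt k\}$. Read the list of each vertex independently with probability $p$. The cost is as claimed, and a triangle is found if two of its vertices are read. We may assume $p<1$.

Fix $k$ edge-disjoint triangles, and call a vertex a \emph{hub} if it lies in more than $5\sqrt k$ of them. There are at most $0.6\sqrt k$ hubs, so at most $0.18k$ of the triangles contain two hubs. From each of the others take an edge that avoids the hubs. This gives a set $W$ of at least $k/2$ edges, each meeting at most $10\sqrt k$ others. The number of edges of $W$ with both endpoints read has mean $|W|p^2$ and variance at most $|W|(p^2+10\sqrt k\,p^3)$. By Chebyshev's inequality it is zero with probability at most $2/(kp^2)+20/(\sqrt k\,p)<1/16$.
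\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\Gamma$ is given, let $t=\Lambda$, which is safe. Otherwise obtain $t$ from Algorithm~\ref{alg:rate}. Run Algorithm~\ref{alg:sweep} with Algorithm~\ref{alg:middle} as the edge procedure. If at any point the total number of queries exceeds $B=(n+m)/\sqrt T$, abandon this run and use Claim~\ref{clm:birthday}. Reject exactly when a triangle is found.

An $\eps$-far graph is accepted with probability at most $3/16$. Let $A$ be the number of queries the first run would make if it were never abandoned. By Claims~\ref{clm:rate}, \ref{clm:middle} and~\ref{clm:sweep},
\[
\E[A]=O(n\Lambda^+/T+\Gamma/\eps),
\]
with $\Lambda$ in place of $\Lambda^+$ if $\Gamma$ is given. The fallback costs $O(B)$ and is used only when $A>B$. So the total expected cost is $O(\min\{\E[A],B\})$. If $\Gamma\le\sqrt T$, the bound on $\E[A]$ is the one claimed. Otherwise $\Lambda=\Lambda^+=\sqrt T$ and $B=n\Lambda/T+\Lambda/\eps$.
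\end{proof}

\subsection{A faster edge procedure with pair queries}

Put $L=m^{4/9}$, $\alpha=\eps/(24\ln2m)$ and $s=C_1\eps^{-1}m^{2/9}\ln2m$, where $C_1$ is a large constant. An \emph{$\alpha$-walk} is a simple random walk that stops with probability $\alpha$ before each step.

\begin{algo}[Search by random walks]\label{alg:walk}
Given an edge $e$:
\begin{enumerate}
\item If $d(e)\le L$, read the list of the lower endpoint, and use pair queries to check whether $e$ lies in a triangle.
\item Choose a uniform endpoint $x$ of $e$. Run a Poisson number, with mean $s$, of independent $\alpha$-walks from $x$. Query all pairs of their final vertices, and report any triangle seen.
\end{enumerate}
\end{algo}

\begin{claim}\label{clm:walk}
Algorithm~\ref{alg:walk} is effective, and $q(e)=O(\eps^{-2}m^{4/9}\log^2 2m)$.
\end{claim}
\begin{proof}
The expected cost is $O(L+s/\alpha+s^2)$. Fix more than $T/3$ edge-disjoint triangles. If at least $T/6$ of them have a vertex of degree at most $L$, then Step~1 succeeds on at least $T/6$ edges. Otherwise, let $\mathcal F$ consist of $\lceil T/6\rceil\le T$ of the triangles, all of whose vertices have degree above $L$.

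Let $\pi(v)=d(v)/(2m)$, ignoring isolated vertices. Let $p_x$ be the law of the final vertex of an $\alpha$-walk from $x$, and let $f_x=p_x/\pi$. Stationarity gives $\E_{x\sim\pi}f_x(v)=1$ for every $v$.

\emph{The function $f=f_x$ varies little along edges.} It is positive exactly on the component of $x$, and $f\le2m$. Let $Pf(v)$ be the average of $f$ over $N(v)$. The identity $f=\alpha\mathbf 1_x/\pi+(1-\alpha)Pf$ can be written as $(1-\alpha)(f-Pf)=\alpha(\mathbf 1_x/\pi-f)$. Multiply by $\pi\ln f$ and sum over the component:
\[
\frac{1-\alpha}{2m}\sum_{uv}(f(u)-f(v))(\ln f(u)-\ln f(v))
=\alpha\Big(\ln f(x)-\sum_v p_x(v)\ln f(v)\Big)\le\alpha\ln2m .
\]
The inequality holds because the last sum is a relative entropy. Since $\alpha\le1/2$ and $(a-b)(\ln a-\ln b)\ge4(\sqrt a-\sqrt b)^2$, we get
\begin{equation}\label{eq:smooth}
\sum_{uv\in E}\big(\sqrt{f_x(u)}-\sqrt{f_x(v)}\big)^2\le\alpha m\ln2m=T/24 .
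\end{equation}

\emph{Many starting vertices are good.} For $\tau\in\mathcal F$ let $\mu_x(\tau)=\min_{v\in\tau}f_x(v)$, and let $g(x)=\sum_\tau\mu_x(\tau)$. Fix a vertex $v_\tau$ in each $\tau$. The inequality $b\ge a/2-(\sqrt a-\sqrt b)^2$, edge-disjointness and~\eqref{eq:smooth} give
\[
g(x)\ge\tfrac12\sum_\tau f_x(v_\tau)-T/24 .
\]
Hence $\E_{x\sim\pi}g(x)\ge T/24$. Also $3g(x)\le\sum_vf_x(v)d(v)/2=m$. Call $x$ \emph{good} if $g(x)\ge T/48$. It follows that the good vertices have $\pi$-measure at least $\eps/16$.

\emph{From a good $x$, Step~2 succeeds with probability at least $1/2$.} Triangles with $\mu_x(\tau)<1/96$ contribute at most $T/96$ to $g(x)$. Splitting the rest dyadically, we find $\theta\ge1/96$ and $k=\Omega(T/(\theta\log2m))$ triangles with $\mu_x(\tau)\ge\theta$. Let $W$ be their vertex set. Each $v\in W$ has $p_x(v)\ge\theta L/(2m)$, so $|W|=O(m^{5/9})$.

The number of walks is Poisson, so the vertices of $W$ are sampled independently. Each is sampled with probability at least $1-e^{-z}$, where $z=s\theta L/(2m)$. If $z\ge2$, any one of the triangles is sampled with probability above $1/2$. Otherwise $1-e^{-z}\ge z/3$, and by monotonicity we may assume that each vertex is sampled with probability exactly $p=z/3$. Two of the triangles share at most one vertex, and each meets at most $3|W|$ others. By Chebyshev's inequality, none is sampled with probability at most
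\[
\frac1{kp^3}+\frac{3|W|}{kp}.
\]
Here $p=C_1\theta\eps^{-1}m^{-1/3}(\ln2m)/6$, so $kp^3=\Omega(C_1^3)$ and $kp=\Omega(C_1m^{2/3})$. The bound is below $1/2$ for large $C_1$.

A uniform endpoint of a uniform edge has law $\pi$. Therefore $\sum_ey(e)\ge m\cdot\frac{\eps}{16}\cdot\frac12=T/32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Choose $t$ as in the proof of Theorem~\ref{thm:upper}, and run Algorithm~\ref{alg:sweep} with Algorithm~\ref{alg:walk}. Apply Claims~\ref{clm:rate}, \ref{clm:sweep} and~\ref{clm:walk}.
\end{proof}

\section{Lower Bounds}

In this section the parameters are admissible. Call two distributions $\Yes,\No$ on graphs \emph{$Q$-indistinguishable} if, for every algorithm making at most $Q$ queries, the acceptance probabilities differ by at most $1/10$. Consider then an algorithm that accepts $\Yes$ with probability at least $2/3$ and $\No$ with probability at most $1/3$. It must make at least $Q/10$ queries in expectation on $\Yes$. Otherwise, rejecting whenever it tries to exceed $Q$ queries would leave a difference of at least $1/3-1/10$.

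All constructions use at most $n/2$ vertices. On the remaining vertices we place a fixed \emph{filler} that brings the number of edges to exactly $m$. It is a subgraph of $K_{a,b}$ with $b=\lfloor n/4\rfloor$ and $a=\min\{\Gamma,b\}$. This graph is triangle-free, has arboricity at most $\Gamma$, and has at least $n\Gamma/25\ge m$ edges.

\subsection{Lower bound of $\Omega(\Lambda/(\eps\bar d))$ for promise testers}

Let $g=\max\{1,\lfloor\Lambda/2\rfloor\}$, so that $\Lambda/4\le g\le\sqrt T\le cn$ and $2g\le\Gamma$. Fix $B=\lfloor n/(8g)\rfloor=\Theta(n/g)$ disjoint sets of $4g$ vertices, called \emph{slots}. A query \emph{opens} the slots, at most two, that contain its vertices. Both $K_{g,3g}$ and $K_{g,g,g}$ fit in a slot, have $3g^2$ edges and have arboricity at most $\Gamma$. For every $w$, the graph $K_{w,w,w}$ has $w^2$ edge-disjoint triangles, namely $(i,j,i+j\bmod w)$.

\begin{proof}[Proof of Item~1 of Theorem~\ref{thm:lower}]
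Let $h=\lfloor T/g^2\rfloor+1\le2T/g^2$. Then $3g^2h\le m$, and $h\le B$ because $T\le cn\Lambda$. Choose $h$ slots uniformly. Put $K_{g,3g}$ in each for $\Yes$, and $K_{g,g,g}$ for $\No$. The former graphs are triangle-free and the latter are $\eps$-far.

Run a deterministic algorithm with all slots empty. Its runs on the two graphs coincide with this run unless it opens a chosen slot, which has probability at most $2Qh/B$. So the distributions are $Q$-indistinguishable for some $Q=\Omega(B/h)=\Omega(n\Lambda/T)$.
\end{proof}

\subsection{Lower bound of $\Omega(\Lambda^+/(\eps\bar d))$ for oblivious testers}

\begin{proof}[Proof of Item~2 of Theorem~\ref{thm:lower}]
If $\Gamma>\sqrt T$, then $\Lambda^+=\Lambda$ and Item~1 applies. So assume $\Lambda=\Gamma$, and keep the same slots. Let
\[
M=\lfloor m/(3g^2)\rfloor=\Theta(m/g^2),\qquad a=\lfloor\sqrt T/g\rfloor+1\le2\sqrt T/g .
\]
Admissibility gives $M\le B/4$ and $a^2\le M/4$. Call a slot \emph{occupied} if it holds $K_{g,3g}$.

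In $\Yes$, a uniform set of $M$ slots is occupied. In $\No'$, a uniform set of $M-a^2$ slots is occupied, and the filler is the same. To obtain $\No$ from $\No'$, choose $a$ unoccupied slots uniformly and place $K_{ag,ag,ag}$ on their union. This restores exactly the missing $3a^2g^2$ edges. It makes the graph $\eps$-far, since $(ag)^2>T$.

Consider a deterministic algorithm that opens at most $q\le B/2$ slots. Its runs on $\No$ and $\No'$ differ with probability at most $2qa/B$.

On $\Yes$ and $\No'$, its view is determined by the sequence of bits that tell whether each newly opened slot is occupied. Stop this sequence once it contains at least $M/2$ ones. By Markov's inequality, this happens with probability at most $2q/B$ under either distribution. Before it happens, after $i$ bits with $j$ ones, the next bit is one with probability
\[
p=\frac{M-j}{B-i}\in\Big[\frac M{2B},\frac12\Big]\quad\text{under }\Yes,\qquad p'=p-\frac{a^2}{B-i}\quad\text{under }\No'.
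\]
The relative entropy of the second bit distribution from the first is at most
\[
\frac{(p-p')^2}{p(1-p)}\le\frac{16a^4}{BM}=O\Big(\frac{\eps T}{ng}\Big).
\]
By the chain rule and Pinsker's inequality, the stopped sequences are at total variation distance $O(\sqrt{q\eps T/(ng)})$.

As $a/B=O(\sqrt T/n)$, the acceptance probabilities on $\Yes$ and $\No$ differ by
\[
O\big(q\sqrt T/n+\sqrt{q\eps T/(n\Gamma)}\big).
\]
For $q$ a small constant times $\min\{n/\sqrt T,\,n\Gamma/(\eps T)\}=n\Lambda^+/T$, this is at most $1/10$, and $q\le B/2$ holds.
\end{proof}

\subsection{From finding many triangles to testing}

Let $H$ be a $2D$-regular graph. A \emph{diamond} is a pair of triangles with a common edge. An edge is \emph{bad} if it belongs to a triangle of some diamond. A triangle is \emph{isolated} if it shares no edge with another triangle. An isolated triangle has no bad edges, and every other triangle has three.

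The \emph{extended oracle} for $H$ answers queries as usual. In addition, whenever it returns or confirms an edge, it says whether that edge is bad. If so, it shows the first diamond containing the edge, in a fixed order of all potential diamonds. Edges that were returned, confirmed or shown are \emph{revealed}. A query reveals at most five edges. An isolated triangle is \emph{found} once its three edges are revealed.

\begin{claim}\label{clm:cover}
Let $H$ be a random $2D$-regular graph on $\nu$ vertices that has at least $I$ isolated triangles with probability at least $\rho$. Suppose that every algorithm making at most $Q$ queries to the extended oracle finds at most $R$ isolated triangles in expectation. Let $k\le I$ be a positive integer with $kR\le\rho I/10$.

Then there are $Q$-indistinguishable distributions $\Yes,\No$ on $2D$-regular graphs with $2\nu$ vertices such that graphs from $\Yes$ are triangle-free and graphs from $\No$ have at least $k$ edge-disjoint triangles. The same holds if pair queries are forbidden in both the hypothesis and the conclusion.
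\end{claim}
\begin{proof}
For $\sigma:E(H)\to\mathbb Z_2$, define $H^\sigma$ on $V(H)\times\mathbb Z_2$ as follows. If $u$ is the $j$-th neighbor of $v$, then $(u,i+\sigma(uv))$ is the $j$-th neighbor of $(v,i)$. A triangle of $H$ on which $\sigma$ sums to $0$ lifts to two triangles, and $H^\sigma$ has no other triangles.

Condition $H$ on having at least $I$ isolated triangles. Given a set $S$ of isolated triangles, choose $\sigma$ uniformly subject to three rules: it equals $1$ on bad edges, it sums to $0$ on each triangle of $S$, and it sums to $1$ on every other isolated triangle. Take $S=\emptyset$ for $\Yes$, and a uniform set of size $k$ for $\No$. Non-isolated triangles have sum $1+1+1=1$, so the graphs have the stated properties.

A query to $H^\sigma$ is answered by at most one query to $H$ and the value of $\sigma$ on the edge returned or confirmed. Generate these values when they are first needed. A bad edge gets $1$, the third edge of an isolated triangle gets its forced value, and any other edge gets a fresh random bit. For $S=\emptyset$, this is an algorithm using only the extended oracle. Under our conditioning it finds at most $R/\rho$ isolated triangles in expectation.

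With the same random bits, the run for $\No$ is identical unless the run for $\Yes$ finds a triangle of $S$. Given $H$, the set $S$ is independent of the run for $\Yes$. So this has probability at most $kR/(\rho I)\le1/10$.
\end{proof}

\begin{claim}\label{clm:pad}
Let $\Yes,\No$ be as in the conclusion of Claim~\ref{clm:cover}, and let $M$ be the number of edges of their graphs. If $2D\le\Gamma$, $m/D\le n/2$ and $2\eps M\le k\le T$, then every promise tester with the same query types needs $\Omega(kQ/(\eps M))$ queries.
\end{claim}
\begin{proof}
Let $h=\lfloor T/k\rfloor+1\le2T/k$. Then $hM\le m$, and $K=\lfloor m/(hM)\rfloor\ge k/(4\eps M)$. Form $K$ groups, each consisting of $h$ disjoint copies of one sample from $\Yes$, with independent samples for different groups. They use at most $m/D$ vertices. Add the filler.

If the tester makes $q$ queries in expectation on this triangle-free graph, then some fixed group receives at most $q/K$ of them in expectation. Here we count the queries whose vertices all lie in the group. Given an input from $\Yes$ or $\No$, use it as the sample of that group, generate the other groups, and run the tester. An input from $\No$ produces $hk>T$ edge-disjoint triangles. We have therefore distinguished $\Yes$ from $\No$ with $q/K$ expected queries on $\Yes$, and so $q/K\ge Q/10$.
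\end{proof}

\subsection{Lower bound of $\Omega(\min\{\Lambda,m^{1/3}\}/(\eps\log\Gamma))$ for $m\le cn^{3/2}$}

Let $D\ge2$ and $N=100D^2$. The graph $H$ has three parts of size $N$. Between each two parts, place an independent uniform $D$-regular bipartite graph. Order each adjacency list uniformly and independently.

\begin{claim}\label{clm:many}
With probability at least $1/250$, the graph $H$ has at least $D^3/2$ isolated triangles.
\end{claim}
\begin{proof}
The expected number of triangles is $N^3(D/N)^3=D^3$. A vertex is adjacent to two given vertices of another part with probability $\frac{D(D-1)}{N(N-1)}\le(D/N)^2$. So the expected number of diamonds is at most $\frac32N^4(D/N)^5=0.015D^3$. The number of isolated triangles thus has mean at least $0.97D^3$. It never exceeds $ND=100D^3$, and the claim follows.
\end{proof}

For an edge set $F$, let $d_F(u)$ be the degree of $u$ in $F$.

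\begin{claim}\label{clm:switch}
Condition $H$ on a consistent collection of events of the following kinds:
\begin{enumerate}
\item[(a)] a given set $F$ of at most $40D^3$ edges is present;
\item[(b)] given pairs, at most $D^2$ at each vertex, are non-edges;
\item[(c)] a given edge of $F$ is not bad, or the first diamond containing it is a given diamond inside $F$.
\end{enumerate}
Then any pair $uv\notin F$ is an edge with probability at most $2\min\{D,\,2D-d_F(u)\}/N$.
\end{claim}
\begin{proof}
Take a graph that satisfies the conditions and contains $uv$. Choose an edge $u'v'\notin F$, with $u'$ in the part of $u$ and $v'$ in the part of $v$. Require that each of $uv'$ and $u'v$ is a non-edge, is not listed in (b), and has no common neighbor. The requirements on $uv'$ exclude at most $D+D^2+D^2$ vertices $v'$, and hence at most $3D^3$ edges. The same holds for $u'v$. At least $(100-40-6)D^3\ge ND/2$ choices remain.

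Replace $uv,u'v'$ by $uv',u'v$. This preserves the degrees and conditions (a) and (b). It creates no triangle and keeps $F$, so it preserves (c) too. A resulting graph arises in at most $\min\{D,2D-d_F(u)\}\cdot D$ ways, since $v'$ is joined to $u$ by an edge outside $F$ and $u'$ is a neighbor of $v$. Double counting proves the claim.
\end{proof}

\begin{claim}\label{clm:random}
Let $0<Q\le D^3/5$, and put $s=\lceil Q/D\rceil$, $\lambda=\max\{2,D/s\}$ and $\kappa=\log(3N)/\log\lambda\ge1$. An algorithm making at most $Q$ queries to the extended oracle finds $O(\kappa Q/D+Q^2/D^3)$ isolated triangles in expectation.
\end{claim}
\begin{proof}
We may assume that the algorithm is deterministic and never repeats a query. Once a vertex has appeared in $D^2$ pair queries, we make the algorithm read its entire list and omit later pair queries involving it. The number of queries grows to at most $5Q$, so at most $25Q\le5D^3$ edges are revealed.

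The lists are uniformly ordered and have equal lengths, so all graphs consistent with a history produce it with the same probability. Thus Claim~\ref{clm:switch} applies after every history, with the revealed edges as $F$.

The edges of a shown diamond are bad. So the last edge of a found triangle is newly confirmed by a pair query or newly returned by a neighbor query. A pair query confirms a new edge with probability at most $2D/N$. Pair queries therefore contribute $O(Q/D)$ in total.

Consider a neighbor query at $u$, made after $j$ positions of its list were read. At least $j$ edges at $u$ are revealed. So a given unrevealed pair $uw$ is returned with probability at most
\[
\frac{2(2D-j)}N\cdot\frac1{2D-j}=\frac2N .
\]
It completes a triangle only if $u$ and $w$ are joined by a revealed path of length two. From now on, let $F$ be the final set of revealed edges. There are at most $\sum_{v:\,uv\in F}d_F(v)$ such vertices $w$, and at most $d_F(u)$ neighbor queries are made at $u$. Hence, in every run, the conditional probabilities that the neighbor queries complete a triangle sum to at most
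\begin{equation}\label{eq:hazard}
\frac4N\sum_{uv\in F}d_F(u)d_F(v).
\end{equation}
They also sum to at most $5Q$. The expectation of their sum bounds the contribution of neighbor queries.

Let $\ell=\lceil4\kappa s+s^2/D\rceil$. Since $s\le D^2$ and $\kappa\le\log_2(300D^2)\le9D$, we have $\ell\le40D^3$. By Claim~\ref{clm:switch}, any $\ell$ given pairs are all edges with probability at most $(2D/N)^\ell$. So the probability that some $2s$ vertices span $\ell$ edges of $H$ is at most
\[
(3N)^{2s}\binom{2s^2}{\ell}\Big(\frac{2D}N\Big)^{\ell}\le(3N)^{2s}\Big(\frac{s^2}{8D\ell}\Big)^\ell\le(3N)^{2s}\lambda^{-\ell}\le\frac1N .
\]
This event contributes at most $5Q/N$.

Suppose that it does not occur. Sort the vertices by decreasing $d_F$ and cut the order into consecutive groups of $s$. Let $\Delta_i$ be the largest value of $d_F$ in group $i$. Since $\Delta_{i+1}$ is at most the average over group $i$,
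\[
\sum_i\Delta_i\le\Delta_1+2|F|/s=O(\min\{D,Q\}).
\]
Any two groups span fewer than $\ell$ edges. So~\eqref{eq:hazard} is at most $(4\ell/N)(\sum_i\Delta_i)^2=O(\ell\min\{1,Q^2/D^2\})$. If $Q\ge D$, then $s\le2Q/D$ and this is $O(\kappa Q/D+Q^2/D^3)$. If $Q<D$, then $s=1$ and it is $O(\kappa Q/D)$.
\end{proof}

\begin{proof}[Proof of Item~3 of Theorem~\ref{thm:lower}]
Let
\[
D=\big\lfloor\min\{\Gamma/2,(m/2400)^{1/3}\}\big\rfloor\ge2,\qquad k=\big\lfloor\min\{T,D^3/2\}\big\rfloor .
\]
Let $\kappa_0=1$ if $\Gamma\le T^{0.49}$, and $\kappa_0=\log\Gamma$ otherwise. For a small constant $c'$, put
\[
Q=c'\min\{D^4/(\kappa_0k),\ D^3/\sqrt k\}.
\]
In Claim~\ref{clm:random} we then have $\kappa=O(\kappa_0)$. Indeed, always $\kappa=O(\log\Gamma)$. If $\Gamma\le T^{0.49}$, then $k\ge D^{2.04}/4$, so $Q\le D^{1.96}$ and $\lambda\ge\max\{2,D^{0.04}/2\}$, which gives $\kappa=O(1)$.

Thus $R=O(c'D^3/k)$. By Claim~\ref{clm:many}, Claim~\ref{clm:cover} applies with $I=D^3/2$ and $\rho=1/250$. The resulting graphs have $M=600D^3\le m/4$ edges. We have $2\eps M\le\min\{T/2,D^3/4\}\le k$. Also $m/D\le n/2$, because $m\le cn\Gamma$ and $m\le cn^{3/2}$. Claim~\ref{clm:pad} gives the lower bound
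\[
\Omega\Big(\frac{kQ}{\eps D^3}\Big)=\Omega\Big(\frac{\min\{D/\kappa_0,\sqrt k\}}{\eps}\Big)=\Omega\Big(\frac{\min\{\Lambda,m^{1/3}\}}{\eps\kappa_0}\Big).\qedhere
\]
\end{proof}

\subsection{Lower bound of $(\Lambda/\eps)\,m^{-o(1)}$ without pair queries}

By Behrend's theorem~\cite{Beh}, for every $D\ge2$ there is a set $A\subseteq\{1,\dots,b\}$ of size $D$ with no nontrivial three-term arithmetic progression, where $b\le De^{O(\sqrt{\log D})}$. Let $N=2b+1$.

Following~\cite{RS}, let $H$ have three copies of $\mathbb Z_N$ as parts, and let its edges be those of the triangles $(x,x+a,x+2a)$ for $x\in\mathbb Z_N$ and $a\in A$. Any triangle of $H$ gives $a_1+a_2\equiv2a_3\pmod N$ with $a_i\in A$. This is an equality of integers, so $a_1=a_2=a_3$. Hence $H$ is $2D$-regular and has exactly $ND$ triangles, all isolated. Order its lists uniformly and independently.

\begin{claim}\label{clm:rs}
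An algorithm that makes at most $Q$ queries to $H$, none of them pair queries, finds $O(W^2+W\log N)$ triangles in expectation, where $W=Q(1+\ln2D)/D$.
\end{claim}
\begin{proof}
Assume that no query is repeated. Give weight $w=2/(2D-j)$ to a neighbor query at a vertex whose list has $j$ positions already read. Given the history, the returned edge lies in any fixed triangle with probability at most $w$. The weights at a vertex increase with $j$, and their average over $0\le j<2D$ is at most $(1+\ln2D)/D$. So the total weight is at most $W$.

Let $X_v$ count the queries at vertices other than $v$ that return an edge of a triangle containing $v$. Two vertices lie in at most one common triangle, so a query of weight $w$ increases $X_v$ with conditional probability at most $w$. Thus $2^{X_v}$, divided by the exponential of the weight spent so far, is a supermartingale. At the end $\E[2^{X_v}]\le e^W$, and by Jensen's inequality
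\[
\E\big[\max_vX_v\big]\le\log_2(3Ne^W)=O(W+\log N).
\]
A query at $v$ can complete only a triangle whose edge opposite to $v$ is already revealed. There are at most $X_v$ such triangles, so it completes one with conditional probability at most $wX_v$. The expected number of triangles found is therefore at most $W\cdot\E[\max_vX_v]$.
\end{proof}

\begin{proof}[Proof of Item~4 of Theorem~\ref{thm:lower}]
Choose $\beta=e^{O(\sqrt{\log m})}$ such that $N\le\beta D$ whenever $2\le D\le m$. For a small constant $c'$, let
\[
D=\Big\lfloor\min\big\{\Gamma/2,\sqrt{m/(24\beta)}\big\}\Big\rfloor\ge2,\qquad k=\lfloor\min\{T,ND\}\rfloor,\qquad Q=\frac{c'D\sqrt{ND/k}}{\log^2N}.
\]
Claim~\ref{clm:rs} gives $R=O(c'ND/k)$. So Claim~\ref{clm:cover} applies, without pair queries, with $I=ND$ and $\rho=1$. The resulting graphs have $M=6ND\le m/4$ edges, and $2\eps M\le\frac12\min\{T,ND\}\le k$. Also $m/D\le n/2$, because $m\le cn\Gamma$ and $m\le n^2e^{-C\sqrt{\log n}}$. Claim~\ref{clm:pad} gives the lower bound
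\[
\Omega\Big(\frac{\sqrt{kD/N}}{\eps\log^2N}\Big)=\Omega\Big(\frac{\min\{D,\sqrt{T/\beta}\}}{\eps\log^2N}\Big)=\Omega\Big(\frac{\Lambda}{\eps\sqrt\beta\log^2m}\Big).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AFKS} N.~Alon, E.~Fischer, M.~Krivelevich and M.~Szegedy. Efficient testing of large graphs. \emph{Combinatorica} 20, 2000.
\bibitem{AKKR} N.~Alon, T.~Kaufman, M.~Krivelevich and D.~Ron. Testing triangle-freeness in general graphs. \emph{SIAM J. Discrete Math.} 22, 2008.
\bibitem{Beh} F.~A.~Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA} 32, 1946.
\bibitem{BDKY} I.~Benjamini, H.~Duminil-Copin, G.~Kozma and A.~Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.} 43, 2015.
\bibitem{CN} N.~Chiba and T.~Nishizeki. Arboricity and subgraph listing algorithms. \emph{SIAM J. Comput.} 14, 1985.
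\bibitem{ERR} T.~Eden, D.~Ron and W.~Rosenbaum. The arboricity captures the complexity of sampling edges. \emph{ICALP}, 2019.
\bibitem{ERS19} T.~Eden, D.~Ron and C.~Seshadhri. Sublinear time estimation of degree distribution moments: the arboricity connection. \emph{SIAM J. Discrete Math.} 33, 2019.
\bibitem{ERS20} T.~Eden, D.~Ron and C.~Seshadhri. Faster sublinear approximation of the number of $k$-cliques in low-arboricity graphs. \emph{SODA}, 2020.
\bibitem{ERV} T.~Eden, R.~Rubinfeld and A.~Vasilyan. Testable algorithms for approximately counting edges and triangles in sublinear time and space. arXiv:2509.20351, 2025.
\bibitem{ES} T.~Eden and C.~Seshadhri. A note on approximating the average degree of bounded arboricity graphs. arXiv:2603.08694, 2026.
\bibitem{Fei} Y.~Fei. Testing properties of edge distributions. arXiv:2603.22702, 2026.
\bibitem{GR} O.~Goldreich and D.~Ron. Property testing in bounded degree graphs. \emph{Algorithmica} 32, 2002.
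\bibitem{Gug} L.~Gugelmann. Testing triangle-freeness in general graphs: lower bounds. Thesis, ETH Z\"urich, 2006.
\bibitem{Levi} R.~Levi. Testing triangle freeness in the general model in graphs with arboricity $O(\sqrt n)$. \emph{ICALP}, 2021. arXiv:2105.04809.
\bibitem{LM} R.~Levi and J.~Meiri. Tolerant testers for subgraph-freeness. \emph{ESA}, 2025. arXiv:2610.20813.
\bibitem{McKay} B.~D.~McKay. Subgraphs of random graphs with specified degrees. \emph{Congr. Numer.} 33, 1981.
\bibitem{Rast} T.~Rast. Testing triangle-freeness in general graphs: upper bounds. Thesis, ETH Z\"urich, 2006.
\bibitem{RS} I.~Z.~Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. \emph{Colloq. Math. Soc. J\'anos Bolyai} 18, 1978.
\end{thebibliography}

\end{document}
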